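\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbf d}
\newcommand{\n}{\mathbf n}
\newcommand{\vn}{\mathsf v}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H^{d-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Sharp Mesh Condition for Convergence of the SAV Block-Centered Finite Difference Method to the Mullins--Sekerka Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many points of a uniform grid must lie across a diffuse interface of width $\eps$ for computed Cahn--Hilliard dynamics to be correct as $\eps\to0$. The answer is $\log(1/\eps)$. For the scalar auxiliary variable Crank--Nicolson block-centered finite difference (SAV/CN-BCFD) scheme in two and three dimensions, we prove convergence to any smooth Mullins--Sekerka flow when $\eps/h\ge C\log(1/\eps)$ and $\Delta t=o(h^4)$. The constant in the error estimate is independent of $\eps$. If instead $\eps/h\to\infty$ with $\eps/h\le c\log(1/\eps)$, convergence fails for every choice of time steps: the scheme has spurious steady states, which locally minimize the energy, where a droplet coexists with a flat interface.
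\end{abstract}

\section{Introduction}
The Cahn--Hilliard equation \cite{CH} is the basic gradient flow model of phase separation and coarsening. Its solutions form transition layers of width $\eps$, and as $\eps\to0$ the layers move by the Mullins--Sekerka, or Hele-Shaw, flow \cite{Pego,ABC}. Many simulations aim to capture this motion, and their cost depends on the mesh size $h$ that a given $\eps$ demands.

The scalar auxiliary variable (SAV) approach \cite{SXY,SX} yields linear, energy stable schemes that need only constant coefficient solvers. Li, Shen and Rui \cite{LSR} combined its Crank--Nicolson version with block-centered finite differences. They proved second-order convergence in space and time with no global Lipschitz assumption on the nonlinearity. That estimate concerns a fixed $\eps$, and its constant grows exponentially as $\eps\to0$. Bounds that are polynomial in $1/\eps$, based on the spectral estimate of \cite{Chen}, are known for several finite element methods \cite{FP,FLX,WL} and for a time-discrete SAV scheme \cite{MQY}. The fully discrete results give convergence to the Mullins--Sekerka flow when $h$ is below a high power of $\eps$; in \cite{WL}, for example, the power exceeds three. The number of points across a layer then grows algebraically, whereas actual computations use only a few.

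On the other hand, a coarse grid can freeze a front. This is known as propagation failure \cite{Keener} or grid pinning \cite{Finel}, and it has an analogue in periodic media \cite{FM}. Formal asymptotics predict a pinning force that is exponentially small in $\eps/h$ \cite{KC}. Braides and Yip \cite{BY} showed that the finite difference energy has the correct $\Gamma$-limit when $h/\eps\to0$, which suggests $h=o(\eps)$ as the natural condition. For the one-dimensional Allen--Cahn equation, Cicalese, Melillo and Solombrino \cite{CMS} recently recovered the continuum motion of layers when $h/\eps$ decays like a power of $\eps$. They left slower decay open.

In this paper we prove that the threshold for the Cahn--Hilliard equation is
\[
h\simeq\frac{\eps}{\log(1/\eps)} .
\]
If $\eps/h\ge C_*\log(1/\eps)$, the SAV/CN-BCFD solution started from the usual profile approximates a smooth Mullins--Sekerka flow with $L^1$ error at most $C(h/\eps+\eps^{1/4}+\Delta t^{1/2}/h^2)$ (Theorem \ref{thm:conv}). If $\eps/h$ is large but at most $c_*\log(1/\eps)$, there are well-prepared data for which the limit flow ripens and the numerical solution never moves (Theorem \ref{thm:pin}). Thus neither a large fixed number of points per layer nor the condition $h=o(\eps)$ is enough. We know of no earlier convergence result for a discretized Cahn--Hilliard equation under a mesh condition of optimal order.

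Near the threshold the truncation error of the chemical potential, of size $h^2/\eps^3$, tends to infinity. We therefore never compare the numerical solution with the Cahn--Hilliard solution. We show instead that a grid function with a controlled chemical potential is close to a band-limited function whose cube is not aliased. This gives a discrete form of the Gibbs--Thomson law of \cite{LM}, which we insert in a relative energy argument. Such arguments were introduced for the Allen--Cahn equation in \cite{FLS} and for the Mullins--Sekerka flow in \cite{FHLS}. Dong \cite{Dong} has carried one out for exact solutions of the Cahn--Hilliard equation; we prove a version that tolerates defects. For the converse we bound the pinning force from below by continuing the lattice front to the complex plane, as in the theory of separatrix splitting \cite{Gelfreich,Ushiki}.

Sharpness refers to the order of $h$. We do not show that $c_*=C_*$. The condition $\Delta t=o(h^4)$ is restrictive, and we do not expect it, or the rate of convergence, to be optimal.

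Section 2 recalls the scheme and the limit flow, and Section 3 controls the original energy. Section 4 contains the error estimates. Section 5 constructs the spurious steady states. The letters $C$ and $c$ stand for positive constants that may change from line to line and never depend on $\eps$, $h$ or $\Delta t$.

\section{The SAV/CN-BCFD scheme}
Let $d\in\{2,3\}$, $0<\eps<1$, $F(\phi)=\frac14(\phi^2-1)^2$ and
\[
E_\eps(\phi)=\int\Big(\frac\eps2|\nabla\phi|^2+\frac1\eps F(\phi)\Big)dx .
\]
The Cahn--Hilliard equation is the $H^{-1}$ gradient flow
\[
\phi_t=\Delta\mu,\qquad \mu=-\eps\Delta\phi+\eps^{-1}F'(\phi).
\]
We work on $\T=(\mathbb R/2\mathbb Z)^d$. Unmarked integrals are over $\T$, and $\|\cdot\|$ is the norm of $L^2(\T)$. The homogeneous Neumann problem on $\Omega=(0,1)^d$ is the special case of functions that are even in each variable. The same is true for the scheme below.

\subsection{Spatial discretization}
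Let $1/h$ be an integer and assume that
\[
\kappa:=h/\eps\le1 .
\]
Grid functions live on the cell centers $(h\mathbb Z+h/2)^d\subset\T$. Put
\[
(f,g)_m=h^d\sum_xf(x)g(x),\qquad d_ig(x)=\frac{g(x+he_i)-g(x)}h,\qquad \|\dd g\|_{TM}^2=\sum_i\|d_ig\|_m^2 .
\]
The $(2d+1)$-point Laplacian $\Delta_h$ satisfies $(\Delta_hf,g)_m=-\sum_i(d_if,d_ig)_m$ and $\|\Delta_hg\|_m\le Ch^{-1}\|\dd g\|_{TM}$. It also acts on functions on $\T$, with symbol $-\lambda(k)$, where
\[
\lambda(k)=4h^{-2}\sum_i\sin^2(k_ih/2),\qquad k\in\pi\mathbb Z^d .
\]
The discrete energy is $E_h(Z)=\frac\eps2\|\dd Z\|_{TM}^2+\eps^{-1}(F(Z),1)_m$. We denote by $I_h$ the piecewise multilinear interpolation between cell centers.

\begin{lemma}\label{lem:interp}
Let $Z$ and $W$ be grid functions.
\begin{enumerate}
\item[(i)] We have $\|I_hZ\|\le\|Z\|_m$, $\|\nabla I_hZ\|\le\|\dd Z\|_{TM}$ and $E_\eps(I_hZ)\le(1+C\kappa^2)E_h(Z)$.
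\item[(ii)] Let $J_hW$ solve $\Delta J_hW=I_h\Delta_hW$ and have the same mean as $W$. Then $\|\nabla J_hW\|\le\|\dd W\|_{TM}$ and $\|J_hW-I_hW\|\le Ch\|\dd W\|_{TM}$.
\item[(iii)] If $f$ is a trigonometric polynomial with frequencies in $(-\pi/h,\pi/h]^d$, then $\|f\|=\|f\|_m$, $\|\nabla f\|\le C\|\dd f\|_{TM}$, $\|\nabla^2f\|\le C\|\Delta_hf\|_m$ and
\[
\|f-I_hf\|+h\|\nabla(f-I_hf)\|\le Ch^2\|\nabla^2f\|\le Ch\|\dd f\|_{TM}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $I_hZ$ and $\partial_iI_hZ$ are convex combinations of values of $Z$ and $d_iZ$, with weights of integral $h^d$. Jensen's inequality, applied to the convex functions $\phi^2$ and $F(\phi)+\phi^2/2$, gives (i). The function $J_hW$ is obtained from $I_hW$ by the multiplier $\lambda(k)/|k|^2\in[0,1]$, and $1-\lambda(k)/|k|^2\le Ch|k|$. This gives (ii). Part (iii) follows from Parseval's identity, the bound $\lambda(k)\ge4|k|^2/\pi^2$ for these frequencies, and the standard interpolation estimate in $H^2$.
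\end{proof}

\subsection{The fully discrete scheme}
Let $0=t_0<\dots<t_N=T$, $\Delta t_n=t_{n+1}-t_n$ and $\Delta t=\max_n\Delta t_n$. The steps may be adaptive, provided that $\Delta t_n/\Delta t_{n-1}$ stays below a fixed constant. Fix $C_0>0$ and set
\[
S(Z)=\big(\eps^{-1}(F(Z),1)_m+C_0\big)^{1/2}.
\]
The scheme of \cite{LSR}, with the whole potential placed in the auxiliary variable, reads
\begin{equation}\label{scheme}
\begin{cases}
Z^{n+1}-Z^n=\Delta t_n\,\Delta_hW^{n+1/2},\\[1mm]
W^{n+1/2}=-\eps\Delta_hZ^{n+1/2}+\dfrac{R^{n+1/2}}{\eps S(\tilde Z^{n+1/2})}F'(\tilde Z^{n+1/2}),\\[3mm]
R^{n+1}-R^n=\dfrac{(F'(\tilde Z^{n+1/2}),Z^{n+1}-Z^n)_m}{2\eps S(\tilde Z^{n+1/2})}.
\end{cases}
\end{equation}
Here $Z^{n+1/2}$ and $R^{n+1/2}$ are averages of two time levels, and $\tilde Z^{n+1/2}=Z^n+\frac{\Delta t_n}{2\Delta t_{n-1}}(Z^n-Z^{n-1})$. We start with $\tilde Z^{1/2}=Z^{-1}=Z^0$ and $R^0=S(Z^0)$. Each step is a uniquely solvable linear system \cite{SXY}.

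\subsection{The limit flow}
Let $\sigma=\int_{-1}^1\sqrt{2F}=2\sqrt2/3$. Consider open sets $\Omega_t^+\subset\T$ whose nonempty boundaries $\Gamma_t$, $0\le t\le T$, form a smooth family of embedded hypersurfaces, with outer normal $\n$ and normal velocity $\vn$. Let $U=1$ in $\Omega_t^+$ and $U=-1$ outside. We call this a \emph{smooth Mullins--Sekerka flow} if there is a continuous function $\bar\mu$, smooth in $(x,t)$ up to $\Gamma_t$ from each side, such that
\begin{equation}\label{MS}
U_t=\Delta\bar\mu\ \text{ in the sense of distributions},\qquad \bar\mu=\tfrac\sigma2\dv\n\ \text{ on }\Gamma_t .
\end{equation}
Thus $\bar\mu$ is harmonic off $\Gamma_t$, its normal derivative jumps by $2\vn$, and $\sigma\frac d{dt}|\Gamma_t|=-\|\nabla\bar\mu\|^2$. For short time existence see \cite{ES}.

We measure the initial error by
\[
e_0(Z^0)=\big(E_h(Z^0)-\sigma|\Gamma_0|\big)_++\|I_hZ^0-U(0)\|_{L^1}.
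\]
Let $s$ be the signed distance to $\Gamma_t$, positive outside $\Omega_t^+$. The \emph{standard profile} consists of the grid values of $-\tanh(s/(\sqrt2\eps))$ at $t=0$, smoothly cut off so as to equal $U(0)$ for $|s|\ge\eps^{1/2}$. Since difference quotients and the midpoint rule have relative error $O(\kappa^2)$ in the layer, it satisfies $e_0\le C(\eps+\kappa^2)$.

\section{Stability of the original energy}
Testing the three equations of \eqref{scheme} with $W^{n+1/2}$, $Z^{n+1}-Z^n$ and $2R^{n+1/2}$ gives the energy law of \cite{LSR}:
\begin{equation}\label{law}
\frac\eps2\|\dd Z^k\|_{TM}^2+(R^k)^2+\sum_{n<k}\Delta t_n\|\dd W^{n+1/2}\|_{TM}^2=E_h(Z^0)+C_0 .
\end{equation}
We need a similar law for $E_h$. Let $Z(t)$ be the piecewise linear interpolant of the $Z^n$. On $(t_n,t_{n+1})$ put $W(t)=W^{n+1/2}$ and $q(t)=R^{n+1/2}/S(\tilde Z^{n+1/2})$. Define the residual $G(t)$ by
\begin{equation}\label{static}
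-\eps\Delta_hZ+q\,\eps^{-1}F'(Z)=W+G .
\end{equation}

\begin{theorem}\label{thm:energy}
Let $E_h(Z^0)\le E_*$ and let $\gamma=\Delta t/h^4$ be sufficiently small. Then $\frac12\le q\le2$ and
\begin{gather}
E_h(Z(t))+\int_0^t\|\dd W\|_{TM}^2\le E_h(Z^0)+C\gamma\qquad(0\le t\le T),\label{orig}\\
\int_0^T|q-1|\,dt\le C\gamma,\qquad \int_0^T\|G\|_m^2\,dt\le C\gamma^2h^2 .\label{resid}
\end{gather}
The constants depend only on $E_*$, $C_0$, $T$ and the bound for the step ratios.
\end{theorem}

\begin{proof}
Put $b_n=\|Z^{n+1}-Z^n\|_m+\|Z^n-Z^{n-1}\|_m$. The first equation of \eqref{scheme} and \eqref{law} give
\[
\sum_nb_n^2\le C\Delta t/h^2=C\gamma h^2 .
\]
Suppose that $S(Z^l)\le(E_*+C_0)^{1/2}+1$ for all $l\le n$. Then $\|Z^l\|_\infty^4\le C\eps h^{-3}$, and $\|Z^{l\pm1}-Z^l\|_\infty^2\le h^{-3}b_l^2\le C/h$. Since $h\le\eps$, we have $\|Z\|_\infty^2\le C\eps h^{-2}$ on the convex hull of $Z^l$, $Z^{l+1}$ and $\tilde Z^{l+1/2}$. Using $F'(\phi)^2=4\phi^2F(\phi)$ and $S^2\ge C_0$, we obtain on this set, with respect to $\|\cdot\|_m$,
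\[
\|S'\|\le Ch^{-1},\qquad \|S''\|+\|E_h''\|+\eps^{-1}\|F''(Z)\|_\infty\le Ch^{-2}.
\]
The third equation of \eqref{scheme} says that $R^{l+1}-R^l=(S'(\tilde Z^{l+1/2}),Z^{l+1}-Z^l)_m$. Taylor's formula therefore gives
\[
|S(Z^{n+1})-R^{n+1}|\le Ch^{-2}\sum_{l\le n}b_l^2\le C\gamma .
\]
Together with \eqref{law}, this closes the induction and proves \eqref{orig} at the times $t_n$. Between them, $E_h(Z(t))$ differs from its linear interpolant by at most $Ch^{-2}b_n^2\le C\gamma$. Finally, on $(t_n,t_{n+1})$ we have $|q-1|\le C(\gamma+b_n/h)$ and $\|G\|_m\le Ch^{-2}b_n$. These imply the remaining claims.
\end{proof}

\section{Error estimates}
We now prove that logarithmically many points per layer are sufficient.

\begin{theorem}\label{thm:conv}
There is a constant $C_*$, depending only on $d$, with the following property. Let $(U,\bar\mu)$ be a smooth Mullins--Sekerka flow on $[0,T]$, and suppose that
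\begin{equation}\label{mesh}
\eps/h\ge C_*\log(1/\eps).
\end{equation}
Put
\[
\delta=e_0(Z^0)+\frac{h^2}{\eps^2}+\eps^{1/2}+\frac{\Delta t}{h^4}.
\]
If $\delta\le\delta_*$, then the solution of \eqref{scheme} satisfies
\[
\max_n\|I_hZ^n-U(t_n)\|_{L^1}+\int_0^T\|\nabla(J_hW-\bar\mu)\|^2dt\le C\delta^{1/2}.
\]
Here $\delta_*>0$ and $C$ depend only on the flow, $C_0$ and the bound for the step ratios.
\end{theorem}

The proof rests on three lemmas, and only the first involves the grid. Write $\nabla_ab=(a\cdot\nabla)b$. The first variation of $E_\eps$ along a vector field $B$ is
\[
\cD(u;B)=\int\Big[\Big(\frac\eps2|\nabla u|^2+\frac1\eps F(u)\Big)\dv B-\eps\,\nabla u\cdot\nabla_{\nabla u}B\Big].
\]
For smooth $u$, integration by parts gives $\cD(u;B)=\int(\eps\Delta u-\eps^{-1}F'(u))\,B\cdot\nabla u$.

\begin{lemma}[Discrete Gibbs--Thomson law]\label{lem:GT}
There is $C_*=C_*(d)$ such that the following holds under \eqref{mesh} for $\eps\le\eps_0(E_*)$. Let grid functions $Z,W,G$ and a number $q\in[\frac12,2]$ satisfy \eqref{static}, with $E_h(Z)\le E_*$. Put $u=I_hZ$, $\mu=J_hW$ and $p=\eps^{1/2}\|\dd W\|_{TM}+\eps^{-1/2}\|G\|_m$. Then, for all smooth $B$,
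\[
\Big|\cD(u;B)-\int u\dv(\mu B)\Big|\le C\big(\kappa^2+|q-1|+\eps^{1/2}+\eps^{-1/2}p^2\big)\|B\|_{C^5}.
\]
\end{lemma}

\begin{proof}
Let $\|B\|_{C^5}=1$. Summing \eqref{static} over the grid shows that the mean of $W$ satisfies $|\overline W|\le C\eps^{-1/2}+\|G\|_m$. Hence
\begin{equation}\label{Wbound}
\|W\|_m+\|\mu\|_{H^1}\le C\eps^{-1/2}(1+p).
\end{equation}
If $p>1$, both terms on the left of the assertion are $O(\eps^{-1/2}p^2)$. So let $p\le1$ and put $\eta=p+\eps^{1/2}$. We identify grid functions with their trigonometric interpolants.

\emph{Step 1 (maximum bound).} Let $Y=(1-\eps^2\Delta_h)^{-1}\eps(W+G)$. Since $d\le3$,
\[
\sum_{k\ne0}|k|^{-2}(1+\eps^2|k|^2)^{-2}\le C\eps^{-1},\qquad\sum_k(1+\eps^2|k|^2)^{-2}\le C\eps^{-3}.
\]
The Cauchy--Schwarz inequality gives $\|Y\|_\infty\le\eps|\overline W|+Cp$. Moreover $-\eps^2\Delta_h(Z-Y)+qF'(Z)=Y$. Evaluating this at a maximum and a minimum of $Z-Y$, we find $\|Z\|_\infty\le C$. For small $\eps$ this constant depends only on $d$.

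\emph{Step 2 (a band-limited approximation).} Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi(k)=1$ for $|k|\le\frac12$ and $\chi(k)=0$ for $|k|\ge1$. Let $K=K(d)$ be large. For small $\eps$ we have $\kappa\le1/(2K)$. Let $P$ and $Q$ be the multipliers with symbols $\chi(\eps k/K)$ and $\chi(hk)$, and put $L=(1-P)(-\eps^2\Delta_h)^{-1}$. On grid functions $\|L\|\le CK^{-2}$.

The symbol of $LQ$ is supported in $K/(2\eps)\le|k|\le1/h$, and its derivatives of order $l$ are $O(\eps^{-2}|k|^{-2-l})$. By a dyadic decomposition, $LQ$ is the convolution with a kernel of $L^1$ norm at most $CK^{-2}$.

Let $\mathcal A$ be the Banach algebra of bounded periodic holomorphic functions on $\{|\im x|<\eps/K\}$ that are real for real $x$. The function $PZ$ is the discrete convolution of $Z$ with a kernel that is entire and decays rapidly on the scale $\eps/K\ge2h$, uniformly in this tube. Thus $\|PZ\|_{\mathcal A}\le C\|Z\|_\infty$, with $C$ independent of $K$. For large $K$ the contraction principle gives $V$ with $\|V-PZ\|_{\mathcal A}\le1$ and
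\[
V=PZ-qLQF'(V).
\]
The frequencies of $V$ satisfy $|k|\le1/h$. Those of $F'(V)$ satisfy $|k|\le3/h<\pi/h$, so $F'(V)$ is not aliased. Since $F'(V)$ is bounded in $\mathcal A$,
\[
\|(1-Q)F'(V)\|\le Ce^{-c\eps/h},\qquad c=c(d).
\]
We choose $C_*=2/c$, which makes the right side at most $C\eps^2$.

On the grid, \eqref{static} gives $Z=PZ+L(\eps W+\eps G-qF'(Z))$. Therefore
\[
Z-V=L\big[\eps W+\eps G-q(1-Q)F'(V)-q(F'(Z)-F'(V))\big].
\]
We have $\|(1-P)W\|_m\le C\eps\|\dd W\|_{TM}$, and the last term is absorbed for large $K$. This bounds $\|Z-V\|_m$. Applying $\eps^2\Delta_h$ to the same identity, we arrive at
\begin{equation}\label{close}
\|Z-V\|_m+\eps\|\dd(Z-V)\|_{TM}+\eps^2\|\Delta_h(Z-V)\|_m\le C\eps^{3/2}\eta .
\end{equation}

\emph{Step 3 (replacing $u$ by $V$).} Step 1 gives $\|F'(Z)\|_m\le C\eps^{1/2}$, and then $\|\Delta_hZ\|_m\le C\eps^{-3/2}$ by \eqref{static} and \eqref{Wbound}. From \eqref{close} and Lemma \ref{lem:interp},
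\begin{gather*}
\|F'(V)\|\le C\eps^{1/2},\qquad\|\nabla V\|\le C\eps^{-1/2},\qquad\|\nabla^2V\|\le C\eps^{-3/2},\\
\|u-V\|\le C\eps^{1/2}(\eps+\kappa^2),\qquad\|\nabla(u-V)\|\le C\eps^{-1/2}(\eps+\kappa).
\end{gather*}
Expand $\cD(u;B)$ about $V$ and integrate the term linear in $\nabla(u-V)$ by parts. Together with \eqref{Wbound} this yields
\begin{equation}\label{replace}
|\cD(u;B)-\cD(V;B)|+\Big|\int(u-V)\dv(\mu B)\Big|\le C(\eps+\kappa^2).
\end{equation}
The same expansion shows that $E_\eps(V)\le C$.

\emph{Step 4 (inner variation).} The trigonometric polynomial $M=-\eps\Delta_hV+q\eps^{-1}F'(V)$ satisfies $\|M-W\|_m\le C\eps^{1/2}\eta$ by \eqref{close}. Since it is not aliased, Lemma \ref{lem:interp} gives $\|M-\mu\|\le C\eps^{1/2}\eta$. Hence
\begin{align*}
\int V\dv(\mu B)&=-\int MB\cdot\nabla V+O(\eta)\\
&=\cD(V;B)+\eps\int\big((\Delta_h-\Delta)V\big)\,B\cdot\nabla V+O(\eta+|q-1|).
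\end{align*}
Let $A(k)=|k|^2-\lambda(k)$. After symmetrization, the last integral equals
\[
\frac{i|\T|}2\sum_{k,l}\hat B(l-k)\cdot\big(kA(l)-lA(k)\big)\hat V(k)\hat V(-l).
\]
The terms with $k=0$, $l=0$ or $k=l$ vanish. For the others, $|\nabla A(k)|\le Ch^2|k|^3$ gives
\[
|kA(l)-lA(k)|\le Ch^2|k-l|(|k|+|l|)^4\le Ch^2|k-l|^3|k|^2|l|^2 .
\]
Since $\sum|k|^3|\hat B(k)|\le C$, the integral is at most $Ch^2\|\nabla^2V\|^2\le C\kappa^2/\eps$ in absolute value. We conclude by \eqref{replace} and $p\le\eps^{1/2}+\eps^{-1/2}p^2$.
\end{proof}

We next introduce coordinates adapted to the limit flow. Let $X(\cdot,t):\Gamma_0\to\Gamma_t$ solve $X_t=\vn\n$. Fix $r\in(0,\frac14)$ so small that $x=X(y,t)+s\,\n(y,t)$ defines coordinates $(y,s)$ for $|s|<3r$, and write $dx=\mathcal J\,dy\,ds$. From now on $B$ is a fixed smooth field equal to $X_t+s\,\n_t$ for $|s|\le2r$, and $D_t=\partial_t+B\cdot\nabla$. Then $D_ty=0$ and $D_ts=0$ for $|s|\le2r$.

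Let $\zeta\in C_c^\infty(-2r,2r)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-r,r]$. Following \cite{FLS}, put
\[
\xi=\zeta(s)(1-s^2)\nabla s,\qquad H=\tfrac\sigma2\dv\xi .
\]
Then $H=\bar\mu$ on $\Gamma_t$. For every unit vector $\nu$,
\begin{equation}\label{xi}
1-\nu\cdot\xi\ge\max\big\{\tfrac12|\nu-\xi|^2,\ \min(s^2,r^2)\big\},\qquad \xi\cdot\nabla_\xi B=0,\qquad\nu\cdot D_t\xi=-\xi\cdot\nabla_\nu B .
\end{equation}
The second relation holds because $\n\cdot\n_t=0$, and the third because $\xi$ is the gradient of a function of $s$.

Let $\psi(u)=\int_0^u\sqrt{2F}$ and $\nu=-\nabla u/|\nabla u|$ (any unit vector where $\nabla u=0$). The relative energy is
\begin{align*}
\cE_0(u)&=E_\eps(u)-\int\psi(u)\dv\xi\\
&=\int\tfrac12\Lambda^2+\int(1-\nu\cdot\xi)|\nabla\psi(u)|,\qquad\Lambda=\sqrt\eps\,|\nabla u|-\sqrt{2F(u)/\eps}.
\end{align*}
If $E_\eps(u)\le C$, then $\|\operatorname{dist}(u,\pm1)\|\le C\eps^{1/2}$. Since also $\eps|\nabla u|^2\le\Lambda^2+2|\nabla\psi(u)|$, we have
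\begin{equation}\label{basic}
\|\psi(u)-\tfrac\sigma2u\|_{L^1}\le C\eps^{1/2},\qquad\int(1-\nu\cdot\xi)\,\eps|\nabla u|^2\le C\cE_0(u).
\end{equation}
For $g:\Gamma_0\to[-r,r]$ let $U_g=-\sgn(s-g(y))$ for $|s|\le2r$ and $U_g=U$ elsewhere. The norm of $L^2(\Gamma_0)$ is written $\|\cdot\|_\Gamma$.

\begin{lemma}[Approximation by a graph]\label{lem:graph}
There is $c_0>0$ with the following property. Let $t\in[0,T]$ and $\eps^{1/2}\le a\le c_0$. Let $u$ be Lipschitz, with $E_\eps(u)\le\sigma|\Gamma_0|+1$, $\cE_0(u)\le a$ and $\|u-U\|_{L^1}\le c_0$. Then there is $g:\Gamma_0\to[-r,r]$, with Lipschitz constant at most $C$, such that
\begin{gather}
\|g\|_{H^1(\Gamma_0)}^2\le Ca,\qquad\Big\|\int_{-2r}^{2r}|u-U_g|\,ds\Big\|_\Gamma\le Ca,\label{g1}\\
\|u-U_g\|_{L^1}+\|u-U_g\|^2\le C(a^{3/2}+\eps^{1/2}).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
We use standard facts on $BV$ functions from \cite{AFP}.

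\emph{Step 1 (reductions).} By the coarea formula there is $b\in(-\frac12,\frac12)$ such that the reduced boundary $\Sigma$ of $\{u>b\}$, with outer normal $\nu$, satisfies $\int_\Sigma(1-\nu\cdot\xi)\le Ca$. Put $\hat u=2\cdot\mathbf 1_{\{u>b\}}-1$. Since $\|u-\hat u\|\le C\eps^{1/2}$, it suffices to prove the estimates for $\hat u$.

By \eqref{xi}, $\Sigma$ has area at most $Ca$ in $\{|s|>r/2\}$. For small $c_0$, the set $\{\hat u\ne U\}$ fills less than half of each component of this region. By the relative isoperimetric inequality its volume there is at most $Ca^{d/(d-1)}\le Ca^{3/2}$. Choose $r'\in(r/2,r)$ so that the traces of $\hat u-U$ on $\{|s|=r'\}$ have $L^1$ norm at most $Ca$, and replace $\hat u$ by $U$ for $|s|>r'$. This changes $\hat u$ by at most $Ca^{3/2}$ in $L^1$ and by at most $Ca$ in $BV$. We keep the notation $\hat u,\Sigma,\nu$.

\emph{Step 2 (choice of $g$).} For a Borel set $A\subset\Gamma_0$ let $\Sigma_A$ be the part of $\Sigma$ over $A$, and put $\beta(A)=\int_{\Sigma_A}(1-\nu\cdot\xi)$. Then $\beta(\Gamma_0)\le Ca$. For a.e.\ $y$, the points of $\Sigma$ over $y$ are exactly the jumps of $\hat u(y,\cdot)$, with $\nu\cdot\n>0$ at downward jumps and $\nu\cdot\n<0$ at upward ones. Downward jumps outnumber upward ones by one, so $|A|=\int_{\Sigma_A}\mathcal J^{-1}\nu\cdot\n$. As $1-\nu\cdot\n\le2(1-\nu\cdot\xi)$, we get
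\begin{equation}\label{area}
\cH(\Sigma_A)\le C(|A|+\beta(A)).
\end{equation}
A slice with several jumps has an upward one, where $1-\nu\cdot\xi\ge1$. Such $y$ therefore form a set of measure at most $Ca$.

The function $f(y)=\frac12\int_{-r}^r\hat u\,ds$ belongs to $BV(\Gamma_0)$. By \eqref{xi} and \eqref{area},
\begin{equation}\label{Df}
|\nabla f|(A)\le C\int_{\Sigma_A}|\nu-(\nu\cdot\n)\n|\le C\beta(A)^{1/2}(|A|+\beta(A))^{1/2}.
\end{equation}
Let $Y$ be the set of Lebesgue points of $f$ whose slice is as above with a single jump, and at which the maximal function of $\beta$ is at most one. Then $|\Gamma_0\setminus Y|\le Ca$. By \eqref{Df} the maximal function of $|\nabla f|$ is bounded on $Y$, so $f|_Y$ has a bounded Lipschitz constant. Let $g$ be a Lipschitz extension with $|g|\le r$. Almost everywhere on $Y$ we have $|\nabla g|^2\le C\,d\beta/dy$ by \eqref{Df}, and $g^2\le C\,d\beta/dy$ by \eqref{xi}. This proves the first bound in \eqref{g1}.

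\emph{Step 3 (the remainder).} Over $Y$ the interfaces of $\hat u$ and $U_g$ coincide, with the same normal a.e. Over $\Gamma_0\setminus Y$ both have area at most $Ca$, by \eqref{area} and the Lipschitz bound. Hence $|\nabla(\hat u-U_g)|(\T)\le Ca$. The function $\hat u-U_g$ takes the values $0,\pm2$ and vanishes for $|s|>r$, so the Sobolev inequality gives $\|\hat u-U_g\|_{L^1}\le Ca^{3/2}$. By Step 1 both bounds also hold for the original $\hat u$, and \eqref{g2} follows. They also show that $\int_{-2r}^{2r}|\hat u-U_g|\,ds$ has norm at most $Ca$ in $BV(\Gamma_0)$. This space embeds in $L^2(\Gamma_0)$ because $d-1\le2$.
\end{proof}

The third lemma is a stability estimate for the limit flow. The transported coordinates, the corrected flux $j$ and the device of moving the kink of $\bar\mu$ to a Lipschitz graph are all found in \cite{Dong}. That work optimizes over graphs, whereas we freeze the graph on short time intervals.

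\begin{lemma}[Stability]\label{lem:stab}
Let $u$ be Lipschitz on $\T\times[0,T]$, let $\mu\in L^\infty(0,T;H^2)$, and let $u_t=\Delta\mu$. Suppose that $\eps^{1/2}\le\delta$, that $\|u(0)-U(0)\|_{L^1}\le\delta$, and that
\begin{gather}
E_\eps(u(t))+\int_0^t\|\nabla\mu\|^2\le\sigma|\Gamma_0|+\delta\quad\text{for all }t,\label{H1}\\
\Big|\cD(u;B')-\int u\dv(\mu B')\Big|\le\omega(t)\|B'\|_{C^5}\quad\text{for a.e.\ $t$ and all smooth }B',\label{H2}
\end{gather}
where $\int_0^T\omega\le\delta$. If $\delta$ is sufficiently small, then
\[
\sup_t\|u-U\|_{L^1}+\int_0^T\|\nabla(\mu-\bar\mu)\|^2dt\le C\delta^{1/2}.
\]
The constants depend only on the flow.
\end{lemma}

\begin{proof}
Put $\rho=u-U$, $w=\mu-\bar\mu$ and $j=\nabla w+\rho B$. Since $\rho_t=\Delta w$ and $D_tU=0$,
\begin{equation}\label{flux}
\rho_t+\dv(\rho B)=\dv j,\qquad D_tu=\dv j-\rho\dv B .
\end{equation}
Define
\[
\cE(t)=\sigma|\Gamma_0|+C_1\delta-\int_0^t\|\nabla\mu\|^2-\int uH .
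\]
For large $C_1$, \eqref{basic} and \eqref{H1} give $\cE\ge\cE_0(u)\ge0$. Since $\int UH=\sigma|\Gamma_t|$, we also have $\cE(0)\le C\delta$.

In Steps 1--4 we fix $a$ with $\delta\le a\ll1$ and an interval $[t',t'']$ on which $\cE\le a$ and $\|\rho\|_{L^1}\le c_0$. Let $g_t$ be the graph given by Lemma \ref{lem:graph} at time $t$. Write $\rho=(u-U_{g_t})+(U_{g_t}-U)$ and use $\|\sup_{|s|\le r}|f|\,\|_\Gamma\le C\|f\|_{H^1}$. This gives
\begin{equation}\label{rho}
\|\rho\|_{L^1}+\|\rho\|^2\le Ca^{1/2},\qquad\Big|\int\rho f\Big|\le Ca^{1/2}\|f\|_{H^1}.
\end{equation}

\emph{Step 1 (the derivative of $\cE$).} From $-\|\nabla\mu\|^2=\int\mu u_t$ we obtain
\[
\cE'=\int(\mu-H)D_tu+\int u\dv(\mu B)-\int u\big(H_t+\dv(HB)\big).
\]
We treat the last two terms as in \cite{FLS}. By \eqref{xi}, $|\nu\cdot\nabla_\nu B|\le C|\nu-\xi|$. Also $\eps|\nabla u|^2-|\nabla\psi(u)|=\sqrt\eps|\nabla u|\Lambda$. Hence \eqref{basic} gives
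\[
\cD(u;B)=\int(\dv B-\nu\cdot\nabla_\nu B)|\nabla\psi(u)|+O(a).
\]
The identity $\dv(B\dv\xi)=\dv(\nabla_B\xi+\xi\dv B-\nabla_\xi B)$ and \eqref{basic} give
\[
\int u\big(H_t+\dv(HB)\big)=\int\nu\cdot(D_t\xi+\xi\dv B-\nabla_\xi B)|\nabla\psi(u)|+O(a).
\]
By \eqref{xi}, the difference of the two main terms is
\[
\int\big[(1-\nu\cdot\xi)\dv B-(\nu-\xi)\cdot\nabla_{\nu-\xi}B\big]|\nabla\psi(u)|=O(a).
\]
With \eqref{H2} we conclude that
\begin{equation}\label{dE}
\cE'\le\int(\mu-H)D_tu+C(a+\omega).
\end{equation}

\emph{Step 2 (the mean of $w$ on $\Gamma_t$).} We have $|\nu\cdot\nabla_\nu\xi|^2\le C(1-\nu\cdot\xi)$ by \eqref{xi}. Hence \eqref{basic} and \eqref{rho} give
\[
\cD(u;\xi)=\int\psi(u)\dv(\xi\dv\xi)+O(a^{1/2})=2\int_{\Gamma_t}\bar\mu+O(a^{1/2}).
\]
On the other hand,
\[
\int u\dv(\mu\xi)=2\int_{\Gamma_t}\mu+O\big(\|\rho\|_{L^1}+\|\rho\|\,\|w\|_{H^1}\big),
\]
and $\|w\|_{H^1}\le C(\|j\|+\|\rho\|+|\int_{\Gamma_t}w|)$. Since $\|\rho\|\le Ca^{1/4}$ is small, \eqref{H2} yields
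\begin{equation}\label{mean}
\Big|\int_{\Gamma_t}w\Big|\le C(a^{1/2}+\|j\|+\omega).
\end{equation}

\emph{Step 3 (a frozen graph).} Let $g=g_\tau$ for a fixed $\tau\in[t',t'']$. The function $\theta_0=\bar\mu-H$ is Lipschitz and piecewise smooth, and it vanishes on $\Gamma_t$. Put
\[
\theta_g=\theta_0+\zeta(s)\Big[\vn\,\big(|s-g|-|s|+|g|\big)-\theta_0(y,g(y),t)\Big].
\]
This function is uniformly Lipschitz in $(x,t)$ and vanishes on the graph $s=g(y)$. It satisfies $|\theta_g-\theta_{g'}|\le C|g-g'|$ and
\[
\nabla\theta_g=\nabla\theta_0-(U_g-U)B+O(|g|+|\nabla g|).
\]
Thus $z=\mu-H-\theta_g=w+\theta_0-\theta_g$ satisfies
\[
\|\nabla z-j\|\le C(a^{1/2}+\|u-U_g\|),\qquad\|z\|_{H^1}\le C(a^{1/2}+\|u-U_g\|+\|j\|+\omega),
\]
where the second bound uses \eqref{mean}. By \eqref{flux} and \eqref{rho},
\[
\int zD_tu=-\int j\cdot\nabla z-\int\rho z\dv B\le-\tfrac12\|j\|^2+C(a+\omega+\|u-U_g\|^2).
\]
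Let $\Theta(g,t)=\int\theta_g(u-U_g)$. Since $D_tU_g=0$, we have $\int\theta_gD_tu=\partial_t\Theta(g,t)+O(\|u-U_g\|_{L^1})$. Finally, $\|u-U_g\|_{L^1}+\|u-U_g\|^2\le C(a+\|g_t-g\|_\Gamma)$ by \eqref{g2}. So \eqref{dE} becomes
\begin{equation}\label{dE2}
\cE'+\tfrac12\|j\|^2\le\partial_t\Theta(g,t)+C\big(a+\omega+\|g_t-g\|_\Gamma\big).
\end{equation}

\emph{Step 4 (updating the graph).} Divide $[t',t'']$ into $L\le1+(t''-t')/a$ intervals $I_l=[\tau_{l-1},\tau_l]$ of length at most $a$, and put $d_l=\int_{I_l}\|j\|^2$. Fix $t\in I_l$, let $e=g_t-g_{\tau_{l-1}}$, and test \eqref{flux} with $\varphi=\zeta(s)e(y)/\mathcal J$. Since $|D_t\varphi|\le C|e|$ and $\|e\|_{H^1(\Gamma_0)}^2\le Ca$, we get from \eqref{g1}
\[
\Big|\frac d{d\tau}\int\rho\varphi\Big|=\Big|\int\rho D_t\varphi-\int j\cdot\nabla\varphi\Big|\le C(a+a^{1/2}\|j\|).
\]
Also by \eqref{g1}, $\int\rho\varphi=2\int_{\Gamma_0}g_\tau e+O(a\|e\|_\Gamma)$ at each time $\tau$. Integration over $[\tau_{l-1},t]$ gives
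\begin{equation}\label{time}
\|g_t-g_{\tau_{l-1}}\|_\Gamma^2\le C\big(a^2+a\,d_l^{1/2}\big).
\end{equation}
Now let $g=g_{\tau_{l-1}}$ and $g'=g_{\tau_l}$. Because $\theta_g$ vanishes on the graph of $g$,
\begin{align*}
|\Theta(g,\tau_l)-\Theta(g',\tau_l)|&=\Big|\int(\theta_g-\theta_{g'})(u-U_{g'})+\int\theta_g(U_{g'}-U_g)\Big|\\
&\le C\big(a\|g'-g\|_\Gamma+\|g'-g\|_\Gamma^2\big).
\end{align*}
Integrate \eqref{dE2} over $I_l$ with this $g$. By \eqref{time}, the last term of \eqref{dE2} and the change from $g$ to $g'$ together cost at most
\[
C\big(a^2+a\,d_l^{1/2}+a^{3/2}d_l^{1/4}\big)\le\tfrac14d_l+Ca^2 .
\]
The terms $\Theta(g_{\tau_l},\tau_l)$ telescope, and each is $O(a^{3/2}+\delta)$ by \eqref{g2}. Summing over $l$, we obtain
\begin{equation}\label{gron}
\cE(t'')+\tfrac14\int_{t'}^{t''}\|j\|^2\le\cE(t')+C_2\big(a(t''-t')+a^{3/2}+\delta\big),
\end{equation}
with $C_2\ge1$ independent of $a$.

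\emph{Step 5 (induction).} Suppose that $\cE(t')\le A\delta$ and $\|\rho(t')\|_{L^1}\le c_0/2$, and take $a=4(A+C_2)\delta$. Let $t''\le t'+1/(8C_2)$ be such that $\cE\le a$ and $\|\rho\|_{L^1}\le c_0$ on $[t',t'']$. For small $\delta$, \eqref{gron} and \eqref{rho} improve these bounds to $\cE(t'')\le a/2$ and $\|\rho(t'')\|_{L^1}\le c_0/2$. By continuity they hold up to time $\min(T,t'+1/(8C_2))$. After a fixed number of such steps we have $\sup\cE+\int_0^T\|j\|^2\le C\delta$. The lemma follows from \eqref{rho} and $\nabla w=j-\rho B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
For small $\delta$, Theorem \ref{thm:energy} applies with $E_*=\sigma|\Gamma_0|+1$. Put $u=I_hZ(t)$ and $\mu=J_hW(t)$, so that $u_t=\Delta\mu$. Lemma \ref{lem:interp} and \eqref{orig} give \eqref{H1} with $C\delta$ in place of $\delta$. By \eqref{orig} and \eqref{resid}, the quantity $p$ of Lemma \ref{lem:GT} satisfies $\int_0^Tp^2\le C\eps$. That lemma therefore gives \eqref{H2} with
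\[
\int_0^T\omega\le C(\kappa^2+\gamma+\eps^{1/2})\le C\delta .
\]
Lemma \ref{lem:stab} completes the proof.
\end{proof}

\section{Necessity of the mesh condition}
Under the Mullins--Sekerka flow a droplet loses mass to a flat interface. We show that on coarser grids this Ostwald ripening can stop completely.

\begin{theorem}\label{thm:pin}
There are a constant $c_*>0$ and a set $\Omega_0^+\subset\T$, consisting of the slab $\{|x_1|<\frac14\}$ and a disjoint ball centered at $(1,\dots,1)$, with the following property. For every $\delta>0$ there is $K_\delta$ such that, whenever
\[
K_\delta\le\eps/h\le c_*\log(1/\eps),
\]
some even grid function $Z^0$ satisfies $e_0(Z^0)\le\delta$ and
\begin{equation}\label{steady}
-\eps\Delta_hZ^0+\eps^{-1}F'(Z^0)=\text{constant}.
\end{equation}
It is a local minimizer of $E_h$ among even grid functions of the same mass. For all time steps, the solution of \eqref{scheme} is $Z^n=Z^0$.
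\end{theorem}

For a smooth flow starting from $\Omega_0^+$, the potential $\bar\mu(0)$ vanishes on the faces of the slab and is positive on the sphere. Hence $|\Gamma_T|<|\Gamma_0|$ and $U(T)\ne U(0)$. The error at time $T$ is at least $\|U(T)-U(0)\|_{L^1}-\delta$, however small the time steps are. So the logarithm in \eqref{mesh} cannot be replaced by any function that is $o(\log(1/\eps))$.

We need two lemmas on one-dimensional fronts. For a sequence $(p_j)_{j\in\mathbb Z}$ put
\[
\cN p_j=-\kappa^{-2}(p_{j+1}-2p_j+p_{j-1})+F'(p_j).
\]
For grid functions we likewise write $\cN Z=-\eps^2\Delta_hZ+F'(Z)$. Define $\alpha>0$ by $\kappa=\sqrt2\sinh\alpha$.

\begin{lemma}[Lower bound for the pinning force]\label{lem:split}
There is $A>0$ such that for all small $\kappa$ some sequence $(p_j)$ satisfies
\begin{gather}
\cN p_j=0\quad(j\ne0),\qquad\cN p_0\ge\kappa^{-3}e^{-A/\kappa},\label{defect}\\
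|p_j+\tanh(\alpha j)|\le C\kappa,\qquad ce^{-2\alpha|j|}\le1-|p_j|\le Ce^{-2\alpha|j|}.\label{shape}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1 (an entire solution).} We solve
\begin{equation}\label{rec}
v(z+1)-2v(z)+v(z-1)=v(z)^3-\kappa^2v(z)
\end{equation}
by $v(z)=\kappa\big(1+2\sum_{n\ge1}c_ne^{2n\alpha z}\big)$ with $c_1=1$. For $n\ge2$ this requires
\[
\frac{\sinh((n+1)\alpha)\sinh((n-1)\alpha)}{\sinh^2\alpha}\,c_n=3\sum_{i+j=n}c_ic_j+2\sum_{i+j+k=n}c_ic_jc_k .
\]
The weights on the right add up to $n^2-1$. So $c_n$ is a weighted average of the products, multiplied by a positive factor in $[1-n^2\alpha^2/2,1]$. The averages of $i^2+j^2$ and of $i^2+j^2+k^2$ in the two sums are at most $2n^2/3$. By induction,
\[
0<c_n\le1,\qquad1-c_n\le\tfrac32n^2\alpha^2 .
\]
The series converges for $\re z<0$, and \eqref{rec} extends $v$ to an entire function. The choice $c_n\equiv1$ would give $v_0(z)=-\kappa\coth(\alpha z)$. Therefore
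\begin{equation}\label{left}
|v(z)-v_0(z)|\le C|\re z|^{-3}\qquad(\re z<0).
\end{equation}
Let $Y=\pi/(2\alpha)$. The function $v$ is real on $\mathbb R$ and on $\mathbb R+iY$. It exceeds $\kappa$ and increases on $(-\infty,0)$. By \eqref{rec}, the sequence $n\mapsto v(x+n)$ is then increasing for every real $x$. The function $\tilde v(z)=-v(-z)$ also solves \eqref{rec}.

\emph{Step 2 (estimates near the imaginary axis).} Let $t_0$ be a large constant and $t_0\le t\le Y$. In the strip $t/4\le\im z\le7t/4$ we have $|v_0|\le C/t$ and $v_0''=2\alpha^2\kappa^{-2}(v_0^3-\kappa^2v_0)$. Hence $v_0$ solves \eqref{rec} up to $O(t^{-5})$ for $t/2\le\im z\le3t/2$. There the second difference of $e=v-v_0$ is at most $Ct^{-2}|e|+Ct^{-5}$, as long as $|e|\le1/t$.

Near $\re z=-t$, \eqref{left} and Cauchy's estimate give $|e|\le Ct^{-3}$ and $|e'|\le Ct^{-4}$. The discrete Gronwall inequality for $|e(z)|+t|e(z+1)-e(z)|$, over at most $2t$ steps, bounds $e$ by $Ct^{-3}$. Using the symmetry $z\mapsto-\bar z$, we obtain
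\begin{equation}\label{cone}
|v-v_0|+|\tilde v-v_0|\le Ct^{-3}\qquad\text{for }|z-it|<t/2 .
\end{equation}
In this disc $|v_0'|\ge ct^{-2}$ and $|v_0''|\le Ct^{-3}$. Consequently, for $|z-it|<t/4$,
\begin{equation}\label{der}
\tilde v'(z+\lambda)=v_0'(z)\big(1+O(1/t)\big)\qquad(|\lambda|\le3).
\end{equation}
So there is a unique $\zeta(z)$ with $|\zeta(z)-z|\le1$ and $\tilde v(\zeta(z))=v(z)$. It is holomorphic on the union of these discs, and $\zeta(z)=z+O(1/t)$.

\emph{Step 3 (convexity of the mismatch).} Put
\[
N(z)=v(z+1)-\tilde v(\zeta(z)+1),\qquad b(z)=\zeta(z+1)-\zeta(z)-1 .
\]
Applying \eqref{rec} to $v$ at $z+1$ and to $\tilde v$ at $\zeta(z+1)$ gives $N(z+1)=\tilde v(\zeta(z+1)-1)-v(z)$. Thus
\[
N(z)=b\int_0^1\tilde v'(\zeta+1+\lambda b)\,d\lambda,\qquad N(z+1)=b\int_0^1\tilde v'(\zeta+\lambda b)\,d\lambda .
\]
By \eqref{der}, $N(z+1)=N(z)e^{\ell(z)}$, where $\ell$ is holomorphic and $|\ell|\le C/t$ for $|z-it|<t/8$. In particular $|\ell'(it)|\le Ct^{-2}$.

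If $N\not\equiv0$, the function $\Psi(z)=\int_0^1\log|N(z+\lambda)|\,d\lambda$ is continuous and subharmonic, and $\partial_x\Psi=\re\ell$. Hence $m(t)=\Psi(it)$ satisfies $m''\ge-\re\ell'(it)\ge-Ct^{-2}$ in the sense of distributions. That is,
\begin{equation}\label{convex}
m(t)-C\log t\quad\text{is convex on }[t_0,Y].
\end{equation}

\emph{Step 4 (the lower bound).} We claim that for some $A$ and all small $\kappa$,
\begin{equation}\label{claim}
\max_{0\le x\le1}|N(x+iY)|\ge e^{-A/\kappa}.
\end{equation}
Otherwise $Y^{-1}\log\max_{0\le x\le1}|N(x+iY)|\to-\infty$ along a sequence $\kappa\to0$. By \eqref{left} and \eqref{rec}, the functions $v$ are locally uniformly bounded on $\mathbb C$. Along a subsequence, $v$, $\tilde v$, $\zeta$ and $N$ converge locally uniformly to limits $v_\infty$, $\tilde v_\infty$, $\zeta_\infty$ and $N_\infty$.

Suppose that $N_\infty\not\equiv0$. Choose $t_1>t_0$ so that $N_\infty$ has no zero on $[it_1,it_1+1]$. Then $m(t_1)\ge-C$ and $m(t_0)\le C$ far along the sequence, and \eqref{convex} gives $m(Y)\ge-CY$. This is a contradiction, so $N_\infty\equiv0$.

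We exclude this case by a version of the argument behind Ushiki's theorem \cite{Ushiki}. Put
\[
\Phi(z)=(v_\infty(z),v_\infty(z+1)),\qquad\tilde\Phi(z)=(\tilde v_\infty(z),\tilde v_\infty(z+1)).
\]
Both maps conjugate $z\mapsto z+1$ to the automorphism $(x,y)\mapsto(y,2y-x+y^3)$ of $\mathbb C^2$. By \eqref{left},
\begin{equation}\label{inner}
v_\infty(z)=-\sqrt2/z+O(|\re z|^{-3})\qquad(\re z<0).
\end{equation}
If $\Phi(z_1)=\Phi(z_2)$, then $v_\infty(z_1-n)=v_\infty(z_2-n)$ for all $n$, and \eqref{inner} forces $z_1=z_2$. If $\Phi'(z)=0$, then $v_\infty'(z-n)=0$ for all $n$, which contradicts \eqref{inner} and Cauchy's estimate. So $\Phi$ is an injective immersion, and by symmetry so is $\tilde\Phi$.

Consider the set $\{(z,z'):\Phi(z)=\tilde\Phi(z')\}$. Near each of its points it is either that single point or the graph of a holomorphic function of $z$. Its non-isolated points thus form a closed subset of $\mathbb C^2$ that is the graph of an injective holomorphic function $g$ on an open set $O$. Since $N_\infty\equiv0$, we have $\Phi=\tilde\Phi\circ\zeta_\infty$ on an open set, so $O\ne\emptyset$. Since the graph is closed, $|g|\to\infty$ at $\partial O$.

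Rad\'o's theorem \cite{Rudin} states that a continuous function which is holomorphic off its zero set is holomorphic. Apply it to $1/g$, extended by zero, away from the single possible zero of $g$. It shows that $\mathbb C\setminus O$ is countable, so $O$ contains a real number $x$. Then, by \eqref{inner},
\[
v_\infty(x+n)=-v_\infty(-g(x)-n)\to0\qquad(n\to+\infty).
\]
But this sequence is nondecreasing, and it is positive for very negative $n$. This contradiction proves \eqref{claim}.

\emph{Step 5 (the real front).} Let $z_*$ attain the maximum in \eqref{claim}. By uniqueness and reflection, $\zeta(z_*)\in\mathbb R+iY$. Define the real sequence
\[
p_j=v(z_*+j)/\kappa\quad(j\le0),\qquad p_j=\tilde v(\zeta(z_*)+j)/\kappa\quad(j\ge0).
\]
Then $\cN p_j=0$ for $j\ne0$, and $\cN p_0=\kappa^{-3}N(z_*)$. Replacing $p_j$ by $-p_{-j}$ if necessary, we get \eqref{defect}. Since $v_0(x+iY)=-\kappa\tanh(\alpha x)$, the first bound in \eqref{shape} follows from \eqref{cone} with $t=Y$ when $|j|\le Y/3$, and from \eqref{left} otherwise. The second follows from the series for $v$ when $\alpha|j|\ge2$, and from the first bound otherwise.
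\end{proof}

\begin{lemma}[A strict supersolution]\label{lem:barrier}
Let $c_*=1/(2A)$ and $\eta=\eps^{1/2}$. Suppose that $\kappa$ is small and $1/\kappa\le c_*\log(1/\eps)$. Then there is $P:\mathbb R\to[-1+\eta,2]$ such that $P=1+\eta$ on $(-\infty,\eta]$, $P=-1+\eta$ on $[5\eta,\infty)$, and
\[
-\kappa^{-2}\big(P(x+h)-2P(x)+P(x-h)\big)+F'(P(x))\ge\eta/4\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Let $T_j=|\tanh(\alpha j)|$ and $w_j=2T_j-1$, and let $\mathcal L$ be the linearization of $\cN$ at $p$. For $j\ne0$, \eqref{shape} gives
\[
\mathcal Lw_j=-2(T_j^3-T_j)+(3T_j^2-1)(2T_j-1)+O(\kappa)=4T_j^3-3T_j^2+1+O(\kappa)\ge\tfrac34-C\kappa .
\]
At $j=0$ we have $\mathcal Lw_0\ge-C/\kappa$. The hypothesis means that $\eta\le e^{-A/\kappa}$, so $\cN p_0\ge\kappa^{-3}\eta$. Hence $\bar p=p+\eta w$ satisfies $\cN\bar p_j\ge\eta/2$ for all $j$. By \eqref{shape},
\[
\bar p_j+1-\eta\ge(1-|p_j|)-4\eta e^{-2\alpha|j|}\ge0 .
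\]
For $|j|h\ge\eta$, replace $\bar p_j$ by its limit $\eta-\sgn j$. This changes $\cN\bar p$ by at most $C\kappa^{-2}e^{-1/\eta}\le\eta/4$. Finally put $P(x)=\bar p_{\lfloor(x-3\eta)/h\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
It suffices to consider a sequence of parameters with $\kappa\to0$ and $1/\kappa\le c_*\log(1/\eps)$, so that $\eps\to0$, and to construct $Z^0$ with $e_0(Z^0)\to0$. We describe even grid functions by their values in $\Omega$.

\emph{Step 1 (barriers).} Put
\[
\overline Z=\max\Big\{P(x_1-\tfrac14),\ \min_iP(\tfrac12-x_i)\Big\},\qquad\underline Z=-P(\tfrac14-x_1).
\]
Each one-dimensional profile is constant near the two faces normal to its variable, so it satisfies the Neumann condition. Since $P\ge-1+\eta$, the maximum equals its first entry for $x_1<0.4$ and its second entry for $x_1>0.3$. A minimum of supersolutions is a supersolution. Therefore
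\[
\cN\overline Z\ge\eta/4,\qquad\cN\underline Z\le-\eta/4,\qquad\underline Z<\overline Z .
\]
The last inequality holds because at every point $\overline Z\ge1+\eta$ or $\underline Z=-1-\eta$.

\emph{Step 2 (a penalized problem).} Let $m(Z)=2^{-d-1}(1+Z,1)_m-\frac14$, and let $Z^0$ minimize
\[
2^{-d}E_h(Z)+\tfrac K2\big(m(Z)-m_0\big)^2
\]
among even grid functions with $\underline Z\le Z\le\overline Z$. To choose the constants, call the intersection of $\Omega$ with a ball centered at $(1,\dots,1)$ a corner ball. One of radius less than one and volume $m$ has perimeter $c_dm^{(d-1)/d}$ in $\Omega$. Let $m_0$ be the volume for radius $\frac14$. Fix $K$ so large that
\[
f(m)=\sigma c_dm^{(d-1)/d}+\tfrac K2(m-m_0)^2
\]
has a unique minimizer $m_*$ on $[0,\infty)$, with $0<m_*<m_0$. Let $\Omega_0^+$ be the even extension of the union of $\{x_1<\frac14\}$ and the corner ball of volume $m_*$.

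The standard profile of $\Omega_0^+$ lies between the barriers. Hence the minimum value is at most $\sigma+f(m_*)+o(1)$. By the Modica--Mortola theorem \cite{Modica}, sequences with bounded $E_\eps$ are precompact in $L^1$, their limits take the values $\pm1$, and $\liminf E_\eps$ is at least $\sigma$ times the perimeter of the limit phase. By Lemma \ref{lem:interp}(i) this applies to $I_hZ^0$, with $E_h(Z^0)$ in place of $E_\eps$.

The barriers force any limit phase in $\Omega$ to be $\{x_1<\frac14\}\cup D$ with $D\subset[\frac12,1]^d$. Reflect $D$ in the planes $x_i=1$ and use the isoperimetric inequality in $\mathbb R^d$. The limiting value is then at least $\sigma+f(|D|)$, with strict inequality unless $D$ is a corner ball. So $D$ is the corner ball of volume $m_*$, and the energies converge. Thus $e_0(Z^0)\to0$.

\emph{Step 3 (the barriers are not touched).} The number $W=-\frac K2(m(Z^0)-m_0)$ is bounded. The derivative of the penalized energy with respect to the value at a grid point of $\Omega$ is $h^d(\eps^{-1}\cN Z^0-W)$. Suppose that $Z^0=\overline Z$ at some point. Minimality and $Z^0\le\overline Z$ then give, at that point,
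\[
\eps W\ge\cN Z^0\ge\cN\overline Z\ge\eps^{1/2}/4,
\]
which is false for small $\eps$. The lower barrier is excluded in the same way. So $Z^0$ is an interior minimizer. It satisfies \eqref{steady} with the constant $W$, and it minimizes $E_h$ locally at fixed mass. Finally, $Z^n=Z^0$, $R^n=S(Z^0)$ and $W^{n+1/2}=W$ solve \eqref{scheme}, whose solution is unique.
\end{proof}

\noindent{\bf Remark.} The Fourier transform of the layer profile decays like $e^{-\pi\eps|k|/\sqrt2}$. Evaluating it at $|k|=2\pi/h$ suggests that the transition occurs at $\eps/h\sim\log(1/\eps)/(\sqrt2\pi^2)$. We have not proved this value. Its smallness would explain why a few points per layer are adequate for the values of $\eps$ used in practice.

\end{document}
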